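\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Average case sensitivity analysis for binary data beyond matched pairs:\\ A weighted form of Hoeffding's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasegawa and Small showed that the worst case sensitivity analysis of McNemar's test stays valid when only the average bias is bounded. Their theorem rests on Hoeffding's comparison of a Poisson-Binomial tail with a binomial tail. It does not cover the standard analysis of matched sets with several controls, whose reference distribution is not binomial. We prove a comparison in which the reference may be any Poisson-Binomial distribution. In the upper tail, a vector of success probabilities maximizes the tail probability among all vectors whose weighted average is no larger. The weights are explicit, and no others have this property. The theorem contains Hoeffding's inequality and implies Gleser's majorization theorem, and its range cannot be widened by any constant. As a result, the standard sensitivity analysis of the Mantel--Haenszel test has an exact average case calibration. At level $0.05$ this needs no side condition when the matched sets have at most 13 units. For such designs the biases that would explain away a finding form a convex set on the probability scale, so a local search gives an exact analysis under any convex restriction on the biases.
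\newline
\textbf{keywords:} binary data; causal inference; Mantel--Haenszel test; matched sets; Poisson-Binomial distribution; quasi-concavity; sensitivity analysis.
\end{abstract}

\section{INTRODUCTION}

\subsection{Worst case and average case bias}

A sensitivity analysis asks how far treatment assignment would have to depart from randomization to account for an observed association. In the model of \citet{rosenbaum1987}, the departure is measured by a number $\Gamma$ that bounds the bias in every matched set. A single badly matched set can make the true $\Gamma$ infinite, even when the other sets are nearly randomized. \citet{hasegawa2017} removed this difficulty for pairs with binary outcomes. They observed that, by an inequality of \citet{hoeffding1956}, the usual bound on McNemar's p-value holds as soon as the \emph{average} of the biased assignment probabilities is at most $\Gamma/(1+\Gamma)$. The investigator does the same calculation as before and draws a stronger conclusion from it.

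Later work has treated heterogeneous bias in other ways. \citet{fogarty2019} bound both the maximal and the typical bias for pairs with general outcomes, using a large sample approximation. \citet{wu2023} bound quantiles of the biases, and \citet{lin2026} place restrictions on the distribution of the unobserved confounder. The exact average case calibration has, to our knowledge, remained limited to a binomial reference distribution. The classical extension of Hoeffding's inequality, due to \citet{gleser1975}, compares probability vectors that are ordered by majorization, and so it also treats all sets symmetrically.

That symmetry is lost as soon as some treated unit has two controls, because the worst case probabilities then depend on the composition of each set. Is the standard analysis still an average case analysis? If so, which average does it control? And if the investigator prefers a different average, can the exact worst case be found, although a Poisson-Binomial tail is not a concave function of its probabilities? One inequality answers all three questions.

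\subsection{Outline}

Section~\ref{sec:review} gives notation and reviews the results we use, among them a recent covariance bound of \citet{cesari2026}. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}, examines its sharpness, and derives two convexity properties from it. Section~\ref{sec:apps} applies it to matched sets, stratified tables and general convex restrictions on the biases.

\subsection{Motivating Example: A variable number of controls}\label{sec:example}

Consider a hypothetical study with five pairs and five large sets, each large set having one treated unit and nine controls. In every set exactly one unit has the event, and in eight of the ten sets this is the treated unit. At $\Gamma=3$, the null probability that the treated unit has the event is at most $3/4$ in a pair and at most $1/4$ in a large set. The worst case p-value is $0.031$.

These ten bounds average to $1/2$, so Hoeffding's inequality gives the binomial tail $56/1024=0.055$. The loss is real, since that value is attained when all ten probabilities equal $1/2$. Thus the p-value $0.031$ is not valid under a bound on the ordinary average. We show in Section~\ref{sec:sets} that it is valid under a bound on a weighted average.

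\section{NOTATION AND REVIEW}\label{sec:review}

\subsection{Notation}

There are $S$ matched sets. Set $s$ has $n_s\ge2$ units, exactly one of which is treated. We work under Fisher's null hypothesis of no effect and condition on the covariates, the potential outcomes and the matched structure. Treatments are assigned independently in different sets. Let $d_s$ be the number of units in set $s$ with a positive outcome. Concordant sets are discarded, so $1\le d_s\le n_s-1$. Let $B_s=1$ if the treated unit has a positive outcome and $B_s=0$ otherwise. The Mantel--Haenszel statistic is $T=\sum_s B_s$, which for pairs is McNemar's statistic.

For any $\p\in[0,1]^S$, let $\PP_\p$ be the law under which the $B_s$ are independent Bernoulli variables with means $p_s$. Put $q_s=1-p_s$ and $T_{-s}=T-B_s$. For a fixed integer $a$ with $1\le a\le S$, define
\[
 F(\p)=\PP_\p(T\ge a),\qquad w_s(\p)=\PP_\p(T_{-s}=a-1)=\frac{\partial F}{\partial p_s}(\p).
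\]
So $w_s$ is the probability that set $s$ decides whether $T$ reaches $a$.

We use two standard facts about Poisson-Binomial distributions. First, the mass function is log-concave and its support is an interval of integers. Second, replacing each $p_s$ by $tp_s/(tp_s+q_s)$, where $t>0$, multiplies the mass at $j$ by a constant times $t^j$. We call this \emph{tilting by $t$}.

\subsection{Review: sensitivity analysis for binary data}

The bias $\Gamma_s\in[1,\infty]$ in set $s$ is the ratio of the largest to the smallest of its units' probabilities of being the treated one. With $\kappa_s=(n_s-d_s)/d_s$, we have
\begin{equation}\label{eq:model}
 p_s\le\frac{\Gamma_s}{\Gamma_s+\kappa_s},
\end{equation}
where the right side is $1$ if $\Gamma_s=\infty$. The worst case analysis \citep[Chapter~4]{rosenbaum2002} assumes that $\Gamma_s\le\Gamma$ for all $s$ and bounds the tail by $F(\p^*)$, where
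\begin{equation}\label{eq:ref}
 p_s^*=\frac{\Gamma}{\Gamma+\kappa_s}.
\end{equation}
For pairs every $\kappa_s$ is $1$. The average case theorem of \citet{hasegawa2017} is then the following inequality \citep[Theorem~4]{hoeffding1956}:
\begin{equation}\label{eq:hoeffding}
 \frac1S\sum_s p_s\le\mu\quad\text{and}\quad a\ge S\mu+1\qquad\Longrightarrow\qquad F(\p)\le F(\mu\one).
\end{equation}
Hasegawa and Small state the range as $a\ge S\mu$, but Hoeffding's extra unit cannot be dropped. For $\p=(1,1,\frac12,\frac12)$, $\mu=\frac34$ and $a=3$, the two tails are $3/4$ and $189/256$.

\subsection{Review: a covariance bound for conditional Bernoulli variables}

The following result was conjectured by \citet{anari2026} in work on correlated rounding.

\begin{theorem}[{\citealp[Theorem~1.1]{cesari2026}}]\label{thm:cc}
Let $1\le r\le S-1$ and $\theta\in\mathbb R^S$. Draw a subset $J\subset\{1,\dots,S\}$ of size $r$ with probability proportional to $\exp(\sum_{s\in J}\theta_s)$. Let $\Sigma$ be the covariance matrix of its indicator vector, let $v_s=\Sigma_{ss}$, and let $D=\operatorname{diag}(v)$. Then
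\[
 \Sigma-\Big(D-\frac{vv^{T}}{\sum_s v_s}\Big)
\]
is positive semidefinite.
\end{theorem}

\section{FROM BINOMIAL TO ARBITRARY REFERENCE DISTRIBUTIONS}\label{sec:main}

\subsection{Valid weighted average case analysis}

For $0<\eta\le1$ define
\[
 \alpha_0(\eta)=\frac{\eta(2+\eta)}{e\,(1+2\eta)}.
\]
This function is increasing, with $\alpha_0(1/2)>0.229$ and $\alpha_0(1/13)>0.05$.

\begin{theorem}\label{thm:main}
Let $1\le a\le S$, let $\p^*\in[0,1]^S$ have $F(\p^*)>0$, and put $w_s^*=w_s(\p^*)$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(A)] $\PP_{\p^*}(T_{-s}=a-1)\le\PP_{\p^*}(T_{-s}=a-2)$ for every $s$;
\item[(B)] $a\ge\sum_s p_s^*+1+(\max_s p_s^*-\min_s p_s^*)$;
\item[(C)] $F(\p^*)\le\alpha_0(\eta)$ for some $\eta$ with $0<\eta\le\min_s p_s^*$.
\end{enumerate}
Then, for every $\p\in[0,1]^S$,
\begin{equation}\label{eq:main}
 \sum_s w_s^*p_s\le\sum_s w_s^*p_s^*\qquad\Longrightarrow\qquad \PP_\p(T\ge a)\le\PP_{\p^*}(T\ge a).
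\end{equation}
\end{theorem}

If $\p^*=\mu\one$ with $0<\mu<1$, the weights are equal and (B) reads $a\ge S\mu+1$. This special case is exactly \eqref{eq:hoeffding}. In general, (B) holds whenever $a$ exceeds the mean by at least two, and (C) holds whenever the tail probability is small enough.

Hoeffding's proof moves two probabilities at a time and relies on symmetry to show that they should be equal. We instead show that the first order conditions for a maximum have only one solution. Those conditions make a certain likelihood ratio increase with a conditional probability, whereas Theorem~\ref{thm:cc} forces the two to move in opposite directions.

Suppose that $a\ge2$ and put $r=S-a+1$. Call $\p$ \emph{regular} if at most $a-2$ of its coordinates equal $1$ and at least $a$ are nonzero. The regular points form a relatively open subset of $[0,1]^S$ that contains $(0,1)^S$. At a regular point, each $T_{-s}$ takes both of the values $a-2$ and $a-1$ with positive probability. We may therefore define the continuous functions
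\[
 f=\PP_\p(T=a-1)>0,\qquad
 u_s=\frac{\PP_\p(T_{-s}=a-2)}{\PP_\p(T_{-s}=a-1)}>0,\qquad
 \pi_s=\PP_\p(B_s=0\mid T=a-1).
\]
They satisfy
\begin{equation}\label{eq:ids}
 f=w_s\,(q_s+p_su_s),\qquad \pi_s=\frac{q_sw_s}{f},\qquad \sum_s\pi_s=r.
\end{equation}
At a regular point, condition (A) says that $u_s\ge1$ for all $s$.

\begin{lemma}\label{lem:monotone}
If $\p$ and $\p'$ are regular, then $\sum_s(\pi_s-\pi_s')(\log u_s-\log u_s')\le0$.
\end{lemma}

\begin{proof}
By continuity we may take $\p,\p'\in(0,1)^S$. Put $\theta_s=\log(q_s/p_s)$. Given $T=a-1$, the set $\{s:B_s=0\}$ has the law in Theorem~\ref{thm:cc}, with inclusion probabilities $\pi_s$. By \eqref{eq:ids},
\[
 \log u_s=\theta_s-\logit\pi_s.
\]
The map $\theta\mapsto\pi$ is the mean map of an exponential family, and its Jacobian is $\Sigma$. It is unchanged when a constant is added to $\theta$. Its restriction to $\{\sum_s\theta_s=0\}$ is a diffeomorphism onto $\{\pi\in(0,1)^S:\sum_s\pi_s=r\}$ \citep[see][]{barndorff1978,chen1994}.

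Put $h=\pi-\pi'$ and $\pi(t)=\pi'+th$ for $0\le t\le1$, and let $\theta(t)$ be the corresponding smooth path. Since $\sum_sh_s=0$, the sum in the lemma equals $G(1)-G(0)$, where
\[
 G(t)=\sum_sh_s\{\theta_s(t)-\logit\pi_s(t)\}.
\]
Fix $t$ and put $\xi=d\theta/dt$. Then $\Sigma\xi=h$. Because $v_s=\pi_s(t)\{1-\pi_s(t)\}$, we have $G'(t)=h^T\xi-h^TD^{-1}h$. Adding a constant to $\xi$ changes neither $\Sigma\xi$ nor $h^T\xi$, so we may assume $v^T\xi=0$. Theorem~\ref{thm:cc} then gives $\xi^TD\xi\le\xi^T\Sigma\xi=h^T\xi$. By the Cauchy--Schwarz inequality,
\[
 (h^T\xi)^2\le(h^TD^{-1}h)(\xi^TD\xi)\le(h^TD^{-1}h)(h^T\xi).
\]
Hence $G'(t)\le0$.
\end{proof}

The next lemma will reduce (B) and (C) to (A). Part (i) is a bound on the mode of the kind given by \citet{darroch1964} and \citet{samuels1965}. The proof of part (ii) uses the two-coordinate argument of \citet{hoeffding1956}.

\begin{lemma}\label{lem:mode}
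Let $X$ be a sum of $n\ge1$ independent Bernoulli variables with means $\rho_1,\dots,\rho_n$. Let $g$ be its mass function, and suppose that $g(j)>g(j-1)$.
\begin{enumerate}
\item[(i)] If $j\ge1$, then $\EE X+\max_i\rho_i>j$.
\item[(ii)] $\PP(X\ge j)>1/e$.
\item[(iii)] If $j<n$ and every $\rho_i\ge\eta>0$, then $\PP(X\ge j+1)\ge\frac{\eta}{1+2\eta}\,\PP(X\ge j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g(j-1)=0$, then $X\ge j$ almost surely and (i) and (ii) are clear. Otherwise, tilt by $g(j-1)/g(j)<1$. This strictly lowers $\EE X$ and $\PP(X\ge j)$ and does not raise any $\rho_i$. For (i) and (ii) it therefore suffices to prove the weak inequalities when $g(j)=g(j-1)>0$.

(i) Let $g_i$ be the mass function of $X$ with its $i$th summand removed, and put $\gamma_i=g_i(j-1)/g(j)$. The common value $g(j)=g(j-1)$ is a convex combination of $g_i(j-1)$ and $g_i(j)$, and also of $g_i(j-2)$ and $g_i(j-1)$. If $\gamma_i<1$, both $g_i(j-2)$ and $g_i(j)$ would exceed $g_i(j-1)$, contrary to log-concavity. So $\gamma_i\ge1$. Counting successes on $\{X=j\}$ and failures on $\{X=j-1\}$ gives
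\[
 \sum_i\rho_i\gamma_i=j,\qquad \sum_i(1-\rho_i)\gamma_i=n-j+1.
\]
Thus $\sum_i(\gamma_i-1)=1$, and $j=\EE X+\sum_i\rho_i(\gamma_i-1)\le\EE X+\max_i\rho_i$.

(ii) Let $K$ be the set of $\rho\in[0,1]^n$ with $g(j)=g(j-1)>0$. On $K$ these two values are the largest masses, so they are at least $1/(n+1)$. Hence $K$ is compact, and a path that starts in $K$ and keeps $g(j)=g(j-1)$ stays in $K$. Among the minimizers of $\PP(X\ge j)$ on $K$, choose one with as many coordinates in $\{0,1\}$ as possible. We claim that its other coordinates are equal.

Suppose instead that $0<\rho_1<\rho_2<1$. With the other coordinates fixed, $g$ is an affine function of $(\sigma,\tau)=(\rho_1+\rho_2,\rho_1\rho_2)$. This point is interior to the region of possible values, which is bounded by the parabola $\tau=\sigma^2/4$ and the lines $\tau=0$ and $\tau=\sigma-1$. The equation $g(j)=g(j-1)$ holds on some line through the point. On that line $\PP(X\ge j)$ is affine and has a local minimum, so it is constant. The set $\{\tau\ge\sigma^2/4\}$ is convex and does not contain our point, so one of the two half-lines misses it. Following that half-line to the boundary gives a minimizer with $\rho_1$ or $\rho_2$ in $\{0,1\}$. This contradiction proves the claim.

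The minimizer is therefore a shifted binomial, say with $m$ trials and success probability $\rho$. After the shift, $j$ becomes some $k\in\{1,\dots,m\}$, and $g(j)=g(j-1)$ gives $\rho=k/(m+1)$. So the minimum is $\PP(Y\le\EE Y)$, where $Y$ has the $\operatorname{Beta}(k,m-k+1)$ distribution. For any variable with a log-concave density, this probability is at least $1/e$ by Gr\"unbaum's inequality \citep[Lemma~5.4]{lovasz2007}.

(iii) Put $y_i=(1-\rho_i)/\rho_i$, so that $y_i\le M=1/\eta-1$. Let $E_k$ be the $k$th elementary symmetric polynomial in the $y_i$, and let $E_k^{(i)}$ be the same polynomial with $y_i$ removed. Then $g(n-k)=E_k\prod_i\rho_i$. With $l=n-j\ge1$, the hypothesis says that $E_l>E_{l+1}$. Hence
\[
 E_1E_l=(l+1)E_{l+1}+\sum_iy_i^2E^{(i)}_{l-1}\le(l+1+lM)E_l ,
\]
so $E_1\le l(M+2)$. Also $lE_l\le E_1E_{l-1}$. It follows that $g(j)\le(M+2)\,g(j+1)$, and therefore $\PP(X\ge j)\le(M+3)\,\PP(X\ge j+1)$. Finally, $M+3=(1+2\eta)/\eta$.
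\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stars denote values at $\p^*$.

\emph{Step 1: the case $a\ge2$, $\p^*\in(0,1)^S$ and $u_s^*>1$ for all $s$.}
Put $c_s=w_s^*/f^*$. By \eqref{eq:ids},
\[
 c_s=\frac1{q_s^*+p_s^*u_s^*}<1,\qquad \pi_s^*=c_sq_s^*,\qquad \sum_sc_sq_s^*=r.
\]
The constraint in \eqref{eq:main} is therefore $\sum_sc_sq_s\ge r$. Let $\p$ maximize $F$ over the compact subset of $[0,1]^S$ defined by this constraint. We show that $\p=\p^*$.

Since $F(\p)\ge F(\p^*)>0$, at least $a$ coordinates of $\p$ are nonzero. So the number $z$ of zero coordinates is at most $r-1$. Since every $c_s<1$, we have $\sum_sq_s>r$, so at most $S-r-1=a-2$ coordinates equal $1$. Thus $\p$ is regular. In particular every $w_s=w_s(\p)$ is positive, and so the constraint holds with equality. All constraints are linear, so the Karush--Kuhn--Tucker conditions give a $\lambda\ge0$ such that
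\begin{equation}\label{eq:kkt}
 w_s\le\lambda c_s\ \text{ if }p_s<1,\qquad\qquad w_s\ge\lambda c_s\ \text{ if }p_s>0.
\end{equation}
If $p_s=0$ then $w_s=f$. If $p_s>0$ then $q_sw_s=\lambda c_sq_s$, both when $p_s<1$ and when $p_s=1$. Using \eqref{eq:ids}, we obtain
\begin{equation}\label{eq:lambda}
 rf=\sum_sq_sw_s=zf+\lambda\Big(r-\sum_{s:\,p_s=0}c_s\Big).
\end{equation}
Suppose that $z\ge1$. At a zero coordinate, \eqref{eq:kkt} gives $\lambda\ge f/c_s>f$. The right side of \eqref{eq:lambda} is then at least $zf+\lambda(r-z)>rf$, which is impossible. Hence $z=0$ and $\lambda=f$. Consequently $\pi_s=c_sq_s$ for every $s$.

By \eqref{eq:ids} and \eqref{eq:kkt}, we now have $q_s+p_su_s\le1/c_s$, with equality if $p_s<1$. Define
\[
 \phi_s(x)=1+\frac{1/c_s-1}{x},\qquad 0<x\le1.
\]
This function is strictly decreasing because $c_s<1$. We have shown that $u_s\le\phi_s(p_s)$, with equality if $p_s<1$, and by the definition of $c_s$ we have $u_s^*=\phi_s(p_s^*)$. It follows that
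\[
 (\pi_s-\pi_s^*)(\log u_s-\log u_s^*)\ \ge\ c_s(p_s^*-p_s)\{\log\phi_s(p_s)-\log\phi_s(p_s^*)\}.
\]
Indeed, the two sides are equal if $p_s<1$, and if $p_s=1$ the common first factor is negative. The right side is positive unless $p_s=p_s^*$, when it is zero. By Lemma~\ref{lem:monotone}, the sum of the left sides is at most zero. Therefore $\p=\p^*$.

\emph{Step 2: condition (A) in general.}
We may assume that $F(\p^*)<1$, so at most $a-1$ coordinates of $\p^*$ equal $1$. If exactly $a-1$ did, then for any $s$ with $p_s^*<1$ the smallest possible value of $T_{-s}$ would be $a-1$, contrary to (A). Hence $a\ge2$. Since $F(\p^*)>0$, the point $\p^*$ is regular.

Tilting $\p^*$ by $t<1$ preserves regularity and multiplies every $u_s$ by $1/t$. The tilted point has $u_s>1$ for all $s$, and so do all points near it. Thus $\p^*$ is the limit of points $\p^{(k)}$ to which Step~1 applies. If $\sum_sw_s^*p_s<\sum_sw_s^*p_s^*$, the same inequality holds for large $k$ with $\p^{(k)}$ and its weights in place of $\p^*$ and its weights. Hence $F(\p)\le F(\p^{(k)})$ for large $k$, and $F(\p)\le F(\p^*)$ in the limit. If the two weighted sums are equal, apply this conclusion to $(1-\epsilon)\p$ and let $\epsilon\downarrow0$. This is allowed because $\sum_sw_s^*p_s^*>0$.

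\emph{Step 3: conditions (B) and (C).}
Under (B) we have $a\ge2$, because $\p^*\ne0$. If (A) failed at some $s$, Lemma~\ref{lem:mode}(i) applied to $T_{-s}$ would give $\sum_ip_i^*-p_s^*+\max_ip_i^*>a-1$, contrary to (B). So (B) implies (A).

Now assume (C). If $a=S$, then $F(\p)=\prod_sp_s$ and $w_s^*=F(\p^*)/p_s^*$, and \eqref{eq:main} is the inequality of arithmetic and geometric means. If $a<S$ and (A) failed at some $s$, parts (ii) and (iii) of Lemma~\ref{lem:mode} would give
\[
 F(\p^*)\ge\eta\,\PP_{\p^*}(T_{-s}\ge a-1)+(1-\eta)\,\PP_{\p^*}(T_{-s}\ge a)
 >\frac1e\Big\{\eta+\frac{(1-\eta)\eta}{1+2\eta}\Big\}=\alpha_0(\eta).
\]
This contradicts (C), so (A) holds.
\end{proof}

\begin{remark}[The weights are unique]\label{rem:unique}
Let $\p^*\in(0,1)^S$, and suppose that \eqref{eq:main} holds with some nonzero weight vector. Then $\p^*$ is an interior constrained maximum of $F$, so that vector is a positive multiple of $\nabla F(\p^*)=(w_1^*,\dots,w_S^*)$.
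\end{remark}

\begin{remark}[The range is sharp]\label{rem:sharp}
Fix $a\ge2$, and put $n=a-1$ and $S=a+1$. Take $\p^*=(\delta,\delta,\rho,\dots,\rho)$ with $0<\delta\le1/2$ and $n/(n+1)<\rho<1$. As a function of its first two coordinates,
\[
 F=(p_1+p_2)\rho^n-p_1p_2\,\rho^{n-1}\{\rho-n(1-\rho)\},
\]
and the term in braces is positive. Replacing $(\delta,\delta)$ by $(\delta-\epsilon,\delta+\epsilon)$ keeps the weighted average fixed and increases $F$. So \eqref{eq:main} fails.

As $\rho\downarrow n/(n+1)$ and $\delta\downarrow0$, the right side of (B) tends to $a$. Hence no positive constant can be subtracted from it, for any $a\ge2$. If instead $\delta=\eta$ is fixed, then $F(\p^*)\to2\eta\{n/(n+1)\}^n$, which tends to $2\eta/e$ as $n\to\infty$. Hence, for $\eta\le1/2$, the level $\alpha_0(\eta)$ in (C) cannot be replaced by a number above $2\eta/e$. The ratio of these two quantities tends to $1$ as $\eta\to0$.
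\end{remark}

\begin{remark}[No extension to the signed rank test]\label{rem:wilcoxon}
Let $W=\sum_ssB_s$ be Wilcoxon's statistic for $S\ge3$ pairs, and let $\p^*=\mu\one$ with $1/2<\mu<1$. Then
\[
 \PP_\p\{W\ge S(S+1)/2-2\}=(1-q_1q_2)\prod_{s\ge3}p_s.
\]
By the argument of Remark~\ref{rem:unique}, any valid weights would have to be equal for pairs $1$ and $2$. But replacing $(\mu,\mu)$ by $(\mu-\epsilon,\mu+\epsilon)$ raises the tail by $\epsilon^2\mu^{S-2}$. So no weighted average gives an exact calibration at this threshold, although the tail probability tends to zero as $S$ grows.
\end{remark}

\subsection{Convexity of the biases that explain a finding}

\begin{corollary}\label{cor:convex}
Let $1\le a\le S$.
\begin{enumerate}
\item[(i)] $F$ is quasi-concave on $\{\p\in[0,1]^S:\sum_sp_s\le a-2\}$.
\item[(ii)] If $0<\eta\le1$ and $\alpha\le\alpha_0(\eta)$, the set $\{\p\in[\eta,1]^S:F(\p)\ge\alpha\}$ is convex.
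\end{enumerate}
\end{corollary}

\begin{proof}
Take $\p$ and $\p'$ in the relevant domain with $F(\p),F(\p')\ge\alpha>0$, where in (i) $\alpha$ is arbitrary. Suppose that a point $\p^*$ strictly between them has $F(\p^*)<\alpha$. This point has at least $a$ nonzero coordinates, so $F(\p^*)>0$. It satisfies (B) in case (i) and (C) in case (ii). At one of the two endpoints, the linear function with coefficients $w_s^*$ is no larger than it is at $\p^*$. By Theorem~\ref{thm:main}, $F<\alpha$ at that endpoint, which is a contradiction.
\end{proof}

A symmetric quasi-concave function is Schur-concave. Part (i) therefore implies the theorem of \citet{gleser1975} that the tail is Schur-concave at thresholds more than two above the mean. It also compares vectors that have different sums or are not ordered by majorization. Lower tails are covered by replacing each $B_s$ with $1-B_s$.

\section{AVERAGE CASE ANALYSIS OF THE MANTEL--HAENSZEL TEST}\label{sec:apps}

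\subsection{Matched sets with several controls}\label{sec:sets}

Fix $\Gamma\in[1,\infty)$ and a level $\alpha\in(0,1)$, and define $\p^*$ by \eqref{eq:ref}. The standard test rejects when $T\ge a$, where $a$ is the smallest integer with $\PP_{\p^*}(T\ge a)\le\alpha$. We assume that $a\le S$, since otherwise the test never rejects. The weights below are computed at this critical value, so they do not depend on the observed $T$. Put
\[
 \kappa=\max_s\kappa_s,\qquad \omega_s=w_s^*p_s^*(1-p_s^*)=\Cov_{\p^*}\big(B_s,\,1\{T\ge a\}\big).
\]

\begin{corollary}\label{cor:sets}
Suppose that every set has at most $n$ units and $\alpha\le\alpha_0(1/n)$, or else that $a\ge\sum_sp_s^*+2$. Then the standard test has level $\alpha$ whenever $\sum_sw_s^*p_s\le\sum_sw_s^*p_s^*$. In particular, it has level $\alpha$ whenever
\begin{equation}\label{eq:avgbias}
 \frac{\sum_s\omega_s\,\Gamma_s/(\Gamma_s+\kappa)}{\sum_s\omega_s}\le\frac{\Gamma}{\Gamma+\kappa}.
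\end{equation}
Condition \eqref{eq:avgbias} holds if the $\omega$-weighted mean of the $\Gamma_s$ is at most $\Gamma$.
\end{corollary}

\begin{proof}
Since $p_s^*\ge d_s/n_s$, the hypotheses give (C) or (B). The first claim is then Theorem~\ref{thm:main}. For the second, put $x_s=\Gamma_s/(\Gamma_s+\kappa)$ and $x=\Gamma/(\Gamma+\kappa)$. The right side of \eqref{eq:model} equals $\kappa x_s/\{\kappa_s+(\kappa-\kappa_s)x_s\}$, which is concave in $x_s$ on $[0,1]$. At $x$ it has value $p_s^*$ and slope $p_s^*(1-p_s^*)/\{x(1-x)\}$. Hence
\[
 \sum_sw_s^*(p_s-p_s^*)\le\frac{\sum_s\omega_s(x_s-x)}{x(1-x)}\le0 .
\]
The last claim follows from Jensen's inequality.
\end{proof}

At level $0.05$, the corollary applies to every design whose sets have at most 13 units. Condition \eqref{eq:avgbias} allows some of the $\Gamma_s$ to be infinite. For pairs, $\kappa=1$ and the weights are equal, so we recover the calibration of \citet{hasegawa2017}.

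In the example of Section~\ref{sec:example}, the critical value at level $0.05$ is $a=8$, and $F(\p^*)=32508/2^{20}$. The weight $w_s^*$ is $35856/2^{20}$ for a pair and $73008/2^{20}$ for a large set, a ratio of $83$ to $169$. Write $\bar p_{\mathrm{pair}}$ and $\bar p_{\mathrm{large}}$ for the mean of $p_s$ in the two groups. The bound $0.031$ holds whenever
\[
 83\,\bar p_{\mathrm{pair}}+169\,\bar p_{\mathrm{large}}\le104.5 .
\]
For instance, the finding stands even if all five pairs are subject to infinite bias, provided that $\Gamma_s\le1.3$ in the large sets.

\subsection{Stratified tables}

Now let each stratum contain a fixed number of treated units, possibly more than one, and let $T_s$ count the treated units with a positive outcome. Under Rosenbaum's model with a finite bias $\Gamma_s$ in stratum $s$, the variable $T_s$ is stochastically no larger than an extended hypergeometric variable with odds ratio $\Gamma_s$ \citep[Chapter~4]{rosenbaum2002}. The standard analysis uses $T^+=\sum_sT_s^+$, where the $T_s^+$ are independent extended hypergeometric variables with the common odds ratio $\Gamma$.

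The generating function of a hypergeometric distribution has only real zeros \citep{vatutin1982}. Write its nonzero zeros in stratum $s$ as $-\kappa_{sj}<0$. The extended hypergeometric variable with odds ratio $\Gamma_s$ is then a constant plus a sum of independent Bernoulli variables with means $\Gamma_s/(\Gamma_s+\kappa_{sj})$. We subtract the constants and repeat the proof of Corollary~\ref{cor:sets} with one coordinate for each $(s,j)$. This shows that, for any integer $a\ge\EE T^++2$ in the support of $T^+$,
\[
 \PP\Big(\sum_sT_s\ge a\Big)\le\PP(T^+\ge a)
\]
whenever \eqref{eq:avgbias} holds with $\kappa=\max_{s,j}\kappa_{sj}$ and $\omega_s=\Cov(T_s^+,1\{T^+\ge a\})$.

\subsection{Other averages and other restrictions}

An investigator may want to choose the average herself, or to bound both the mean and the maximum as in \citet{fogarty2019}. For matched sets, such restrictions describe a set $\mathcal C$ of possible values for the bounds in \eqref{eq:model}, and the exact worst case tail is the maximum of $F$ over $\mathcal C$. Call $\p^*\in\mathcal C$ \emph{stationary} if $\sum_sw_s(\p^*)(p_s-p_s^*)\le0$ for all $\p\in\mathcal C$. When $\mathcal C$ is convex, every local maximum is stationary.

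\begin{corollary}\label{cor:local}
Let $\mathcal C\subset[\eta,1]^S$ be compact and convex, where $\eta>0$, and let $\p^*$ be any stationary point. If $F(\p^*)\le\alpha_0(\eta)$, then $F(\p^*)=\max_{\mathcal C}F$. Consequently, for every $\alpha\le\alpha_0(\eta)$, we have $\max_{\mathcal C}F\le\alpha$ if and only if $F(\p^*)\le\alpha$.
\end{corollary}

\begin{proof}
Condition (C) holds at $\p^*$, and by stationarity every $\p\in\mathcal C$ satisfies the constraint in \eqref{eq:main}.
\end{proof}

Any one local maximum therefore decides the test. When the sets have at most $n$ units, we may take $\eta=1/n$. The corollary covers an average of the probabilities with any prescribed weights. It also covers the restrictions $1\le\Gamma_s\le\Gamma$ and $S^{-1}\sum_s\Gamma_s\le\overline\Gamma$, because $\kappa_sp/(1-p)$ is convex in $p$. Both $F$ and its gradient can be computed exactly by convolution.

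\section{DISCUSSION}

The average case interpretation of a sensitivity analysis does not depend on the symmetry of matched pairs. With binary outcomes, the standard worst case bound for matched sets and stratified tables is also a bound under a weighted average bias, and the design determines the weights. Theorem~\ref{thm:main} is the finite sample inequality behind this. Its one deep input is the covariance bound of \citet{cesari2026}.

Three limits remain. We do not determine the worst case at thresholds where (A), (B) and (C) all fail, although Remark~\ref{rem:sharp} shows that \eqref{eq:main} can be false there. The best possible level in (C) is determined only to first order as $\eta\to0$; for $\eta=1/2$ it lies between $0.229$ and $1/e$. Finally, Remark~\ref{rem:wilcoxon} shows that an exact calibration for general signed rank statistics must either restrict the thresholds or change the reference distribution.

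\begin{thebibliography}{99}

\bibitem[Anari et~al.(2026)]{anari2026}
Anari, N., Haqi, A., and Ma, E. (2026). On rounding on the hypersimplex. arXiv:2606.00996.

\bibitem[Barndorff-Nielsen(1978)]{barndorff1978}
Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley.

\bibitem[Cesari and Colomboni(2026)]{cesari2026}
Cesari, T. and Colomboni, R. (2026). Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990, revised version.

\bibitem[Chen et~al.(1994)]{chen1994}
Chen, X.-H., Dempster, A.~P., and Liu, J.~S. (1994). Weighted finite population sampling to maximize entropy. \emph{Biometrika} \textbf{81}, 457--469.

\bibitem[Darroch(1964)]{darroch1964}
Darroch, J.~N. (1964). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} \textbf{35}, 1317--1321.

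\bibitem[Fogarty and Hasegawa(2019)]{fogarty2019}
Fogarty, C.~B. and Hasegawa, R.~B. (2019). Extended sensitivity analysis for heterogeneous unmeasured confounding with an application to sibling studies of returns to education. \emph{Annals of Applied Statistics} \textbf{13}, 767--796.

\bibitem[Gleser(1975)]{gleser1975}
Gleser, L.~J. (1975). On the distribution of the number of successes in independent trials. \emph{Annals of Probability} \textbf{3}, 182--188.

\bibitem[Hasegawa and Small(2017)]{hasegawa2017}
Hasegawa, R.~B. and Small, D.~S. (2017). Sensitivity analysis for matched pair analysis of binary data: From worst case to average case analysis. \emph{Biometrics} \textbf{73}, 1424--1432.

\bibitem[Hoeffding(1956)]{hoeffding1956}
Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} \textbf{27}, 713--721.

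\bibitem[Lin et~al.(2026)]{lin2026}
Lin, M., Fogarty, C.~B., and Xu, G. (2026). Stochastic sensitivity analysis for matched observational studies. arXiv:2606.05120.

\bibitem[Lov\'asz and Vempala(2007)]{lovasz2007}
Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms} \textbf{30}, 307--358.

\bibitem[Rosenbaum(1987)]{rosenbaum1987}
Rosenbaum, P.~R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} \textbf{74}, 13--26.

\bibitem[Rosenbaum(2002)]{rosenbaum2002}
Rosenbaum, P.~R. (2002). \emph{Observational Studies}, 2nd edition. Springer.

\bibitem[Samuels(1965)]{samuels1965}
Samuels, S.~M. (1965). On the number of successes in independent trials. \emph{Annals of Mathematical Statistics} \textbf{36}, 1272--1278.

\bibitem[Vatutin and Mikhailov(1982)]{vatutin1982}
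Vatutin, V.~A. and Mikhailov, V.~G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory of Probability and Its Applications} \textbf{27}, 734--743.

\bibitem[Wu and Li(2023)]{wu2023}
Wu, D. and Li, X. (2023). Sensitivity analysis for quantiles of hidden biases in matched observational studies. arXiv:2309.06459.

\end{thebibliography}

\end{document}
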